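\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, a4wide}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator*{\esssup}{\textnormal{ess\,sup}}
\DeclareMathOperator*{\essinf}{\textnormal{ess\,inf}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\PH}{\mathcal{P}_H}
\newcommand{\pf}{\noindent\textbf{Proof:} }
\newcommand{\epf}{\hfill{}$\square$\par\medskip}

\begin{document}

\title[Quadratic Second Order BSDEs]{A Short Proof of Wellposedness for Second Order BSDEs\\ with Quadratic Growth}
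\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of Lin's existence and uniqueness theorem for second order backward stochastic differential equations (2BSDEs) with quadratic growth. Besides textbook stochastic calculus, it uses only Kobylanski's existence theorem for a single quadratic BSDE.
\end{abstract}
\maketitle

\section{Introduction}
\noindent Given a Brownian motion $W$, a generator $f$ and a terminal value $\xi$, a backward stochastic differential equation (BSDE) asks for an adapted pair $(y,\zeta)$ such that
$$
y_t=\xi+\int_t^1 f_s(y_s,\zeta_s)ds-\int_t^1\zeta_sdW_s,\ 0\leq t\leq 1.
$$
Pardoux and Peng \cite{PP} solved this equation for Lipschitz generators. Kobylanski \cite{KO} treated bounded terminal values and generators of quadratic growth in $\zeta$. For locally Lipschitz quadratic generators, Hu et al. \cite{HIM} and Morlais \cite{M} obtained uniqueness by linearization and a change of measure.\\[6pt]
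Second order BSDEs (2BSDEs) go back to Cheridito et al. \cite{CST}. In the formulation of Soner et al. \cite{STZ1, STZ2, STZ3}, one pair of processes must be a supersolution under every measure of a non-dominated class $\PH$, and the resulting non-decreasing processes must satisfy a minimum condition. These authors settled the Lipschitz case by showing that the solution is the value of a control problem, namely a supremum of solutions to classical BSDEs.\\[6pt]
Possama\"i and Zhou \cite{PZ} were the first to allow quadratic growth, initially for small terminal values or smooth generators. Lin \cite{L} removed these restrictions, with robust utility maximization (cf. Matoussi et al. \cite{MPZ}) in view, and the revised version of \cite{PZ} also dispenses with the Picard iteration that caused them. Both papers follow the program of Soner et al. They establish a dynamic programming principle through regular conditional probabilities, and then regularize and decompose the value process by the theory of quadratic $g$-supermartingales of Ma and Yao \cite{MY}. The minimum condition is handled by the reverse H\"older and Muckenhoupt inequalities for $BMO$ martingales (cf. Kazamaki \cite{KAZ}). For Lipschitz generators, the program has since been extended to measurable data by Possama\"i et al. \cite{PTZ} and to jumps by Possama\"i et al. \cite{PRS1, PRS2}. The nonlinear Doob-Meyer decomposition at its center is obtained by penalization, as in Peng \cite{P}, or from reflected BSDEs, as in Bouchard et al. \cite{BPT}.\\[6pt]
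Our aim is to prove the main theorem of Lin \cite[Theorem 4.6]{L}, under the same assumptions, without these tools and without any earlier result on 2BSDEs. We keep the candidate solution of Soner et al. and make three changes.
\begin{itemize}[leftmargin=*]
\item An exponential of the value process is, up to a drift, an ordinary submartingale. The classical theorems of Doob and Meyer therefore give its regularization and its decomposition. Only the sign of the finite variation term remains to be found, and we find it by testing against a Hahn set of that term. This replaces the whole theory of $g$-supermartingales.
\item A single elementary estimate, Lemma \ref{meas}, replaces the $BMO$ inequalities. It yields uniqueness, stability, the sign just mentioned and the minimum condition.
\item We condition on the Wiener space, where this amounts to Fubini's theorem. The key lemma of \cite{L} then needs no Lipschitz approximation. General terminal values are reached at the level of the value function, so that no stability estimate for 2BSDEs is needed either.
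\end{itemize}
\noindent Several ingredients are borrowed. The description of quadratic semimartingales by exponential submartingales is due to Barrieu and El Karoui \cite{BEK}. Lemma \ref{meas} is a weak form of results in \cite{KAZ}, and its proof by It\^o's formula is in the spirit of Chikvinidze and Mania \cite{CM}. Freezing the past of a control is the usual pseudo-Markov argument (cf. Claisse et al. \cite{CTT}), and the use of the Lindel\"of property comes from Bouchard and Touzi \cite{BT}. As in Soner et al. \cite{STZ1}, we read $Z$ from a pathwise covariation (cf. Karandikar \cite{KAR}). We have not seen the Hahn set argument of Proposition \ref{sign} elsewhere.\\[6pt]
Section 2 fixes the framework. Section 3 contains the estimates, the representation of solutions and their uniqueness. Section 4 constructs the solution and ends with the main result, Theorem \ref{main}. Section 5 comments on the assumptions.

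\section{Preliminaries}
\noindent We recall the setting of Soner et al. \cite{STZ2}, in the form adopted by Lin \cite{L}.
\subsection{The class of probability measures}
Let $\Omega$ be the space of continuous paths $\omega:[0,1]\to\RR^d$ with $\omega_0=0$, under the uniform norm. We write $B$ for the canonical process, $\cF$ for its raw filtration, $\cF^+$ for the right limit of $\cF$ and $\PP_0$ for the Wiener measure. Let $\hat a$ be the usual pathwise, $\cF$-progressively measurable density of $\langle B\rangle$.\\[6pt]
The class $\overline{\mathcal P}_S$ consists of the local martingale measures $\PP$ with the following two properties. First, $\langle B\rangle$ is absolutely continuous and $\hat a$ takes values in the set $\mathbb S^{>0}_d$ of positive definite matrices. Second, the Brownian motion $W^\PP:=\int_0^\cdot\hat a^{-1/2}_sdB_s$ generates the same $\PP$-augmented filtration as $B$. This filtration is right-continuous, so it contains $\cF^+$. We denote by $\EE^\PP_t$ the associated conditional expectation.

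\subsection{The nonlinear generator}
For a given map $H$ and a set $D_H\subset\RR^{d\times d}$ containing $0$, let
$$
F_t(\omega,y,z,a):=\sup_{\eta\in D_H}\Big\{\frac12{\rm tr}(a\eta)-H_t(\omega,y,z,\eta)\Big\},\ a\in\mathbb S^{>0}_d,\quad{\rm and}\quad \hat F_t(y,z):=F_t(y,z,\hat a_t).
$$
The assumptions are as follows, where $\alpha,\beta,\gamma,\mu,\theta$ are positive constants and $a$ ranges over $D_{F_t}$ in (A3)-(A5).\\[6pt]
\textbf{(A1)} \textit{The set $D_{F_t}$ of those $a$ for which $F_t(\omega,y,z,a)<+\infty$ does not depend on $(\omega,y,z)$;}\\[6pt]
\textbf{(A2)} \textit{$F$ is $\cF$-progressively measurable (jointly with its parameters) and, on its domain, uniformly continuous in $\omega$;}\\[6pt]
\textbf{(A3)} \textit{$F$ is continuous in $(y,z)$ and $|F_t(\omega,y,z,a)|\leq\alpha+\beta|y|+\frac\gamma2|a^{1/2}z|^2$;}\\[6pt]
\textbf{(A4)} $|F_t(\omega,y,z,a)-F_t(\omega,y',z,a)|\leq\mu|y-y'|$;\\[6pt]
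\textbf{(A5)} $|F_t(\omega,y,z,a)-F_t(\omega,y,z',a)|\leq\theta(1+|a^{1/2}z|+|a^{1/2}z'|)|a^{1/2}(z-z')|$.

\subsection{The spaces and the norms}
\begin{definition}
A measure $\PP\in\overline{\mathcal P}_S$ belongs to $\PH$ if there are $\underline a^\PP,\overline a^\PP\in\mathbb S^{>0}_d$ such that
$$\underline a^\PP\leq\hat a_t\leq\overline a^\PP\ and\ \hat a_t\in D_{F_t},\ dt\times\PP-a.e..$$
A property holds quasi-surely (q.s.) if it holds almost surely under every $\PP\in\PH$.
\end{definition}
\noindent We suppose that $\PH$ is not empty, since otherwise there is nothing to prove. The sets of measures in $\PH$ that agree with $\PP$ on $\cF_t$ and on $\cF^+_t$ are denoted by $\PH(t,\PP)$ and $\PH(t^+,\PP)$, respectively.\\[6pt]
The space $L^\infty_H$ consists of the $\cF_1$-measurable $\xi$ with $\|\xi\|_{L^\infty_H}:=\sup_{\PP\in\PH}\|\xi\|_{L^\infty(\PP)}<+\infty$. Its subspace $\mathcal L^\infty_H$ is the closure of the bounded uniformly continuous functions on $\Omega$. The spaces $\mathbb D^\infty_H$ and $\mathbb H^2_H$ consist of the $\cF^+$-progressively measurable processes $Y$ (real valued and q.s. c\`adl\`ag) and $Z$ ($\RR^d$-valued) such that, respectively,
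$$
\sup_{0\leq t\leq1}\|Y_t\|_{L^\infty_H}<+\infty\quad{\rm and}\quad\sup_{\PP\in\PH}\EE^\PP\bigg[\int_0^1|\hat a_t^{1/2}Z_t|^2dt\bigg]<+\infty.
$$

\subsection{Formulation of quadratic 2BSDEs}
The equation under study is
\begin{equation}\label{key}
Y_t=\xi+\int_t^1\hat F_s(Y_s,Z_s)ds-\int_t^1Z_sdB_s+K_1-K_t,\ 0\leq t\leq1,\ \PH-q.s..
\end{equation}
\begin{definition}\label{sol}
A pair $(Y,Z)\in\mathbb D^\infty_H\times\mathbb H^2_H$ solves (\ref{key}) if:
\begin{enumerate}[label={\rm(\roman*)}, leftmargin=*]
\item $Y_1=\xi$, q.s.;
\item under each $\PP\in\PH$, the process $K^\PP_t:=Y_0-Y_t-\int_0^t\hat F_s(Y_s,Z_s)ds+\int_0^tZ_sdB_s$ is non-decreasing;
\item the minimum condition holds: for each $\PP\in\PH$ and $t\in[0,1]$,
\begin{equation}\label{min}
K^\PP_t=\sideset{}{^\PP}\essinf_{\PP'\in\PH(t^+,\PP)}\EE^{\PP'}_t[K^{\PP'}_1],\ \PP-a.s..
\end{equation}
\end{enumerate}
\end{definition}

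\section{Representation and uniqueness of solutions to 2BSDEs}
\noindent In this section, we first prove some estimates under one probability measure. Their constants do not depend on this measure, and the representation theorem follows at once.
\subsection{A priori estimates}\label{single}
Let $W$ be a $d$-dimensional Brownian motion under a probability $\PP$, let $\cG$ be its augmented filtration, and write $\EE_t:=\EE^\PP[\,\cdot\,|\cG_t]$. Let $f$ be a progressively measurable generator such that, $dt\times\PP$-a.e.,
\begin{equation}\label{f}
\begin{aligned}
|f_t(y,\zeta)|&\leq\alpha+\beta|y|+\tfrac\gamma2|\zeta|^2,\\
|f_t(y,\zeta)-f_t(y',\zeta')|&\leq\mu|y-y'|+\theta(1+|\zeta|+|\zeta'|)|\zeta-\zeta'|.
\end{aligned}
\end{equation}
All constants may depend on $\alpha,\beta,\gamma,\mu,\theta$ without mention, and $\int_s^t$ stands for $\int_{(s,t]}$. The results apply equally on time intervals shorter than $[0,1]$.\\[6pt]
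A c\`adl\`ag semimartingale has a unique decomposition $Y=Y_0+\int_0^\cdot\zeta\, dW+S$ with $S$ of finite variation. We associate with it the finite variation process $K$ given by
\begin{equation}\label{K}
dY_t=-f_t(Y_t,\zeta_t)dt+\zeta_tdW_t-dK_t,\ K_0=0.
\end{equation}
A bounded $Y$ is called a \textit{supersolution} if $K$ is non-decreasing, and a \textit{solution} if $K=0$.
\begin{definition}
We write $A\in\cI(C)$ if $A$ is adapted, c\`adl\`ag and non-decreasing, with $A_0=0$, $\Delta A\leq C$ and $\EE_t[A_1-A_t]\leq C$ for all $t$. We write $Y\in\cS(C)$ if $Y$ is a semimartingale with $|Y|\leq C$ and $\int_0^\cdot(|\zeta_s|^2ds+|dS_s|)\in\cI(C)$.
\end{definition}
\noindent For $A\in\cI(C)$, taking the optional projection of $A_1-A_s$ gives
\begin{equation}\label{sq}
\EE_t[(A_1-A_t)^2]=\EE_t\bigg[\int_t^1\big(2(A_1-A_s)+\Delta A_s\big)dA_s\bigg]\leq3C^2.
\end{equation}

\begin{lemma}\label{expo}
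Let $Y$ be adapted and c\`adl\`ag with $|Y|\leq M$, and let $c:=\gamma e^{\gamma M}(\alpha+\beta M)$.
\begin{enumerate}[label={\rm(\roman*)}, leftmargin=*]
\item If $Y$ is a supersolution, then $e^{-\gamma Y_t}+ct$ is a submartingale.
\item If $e^{-\gamma Y_t}+ct$ is a submartingale, then $Y\in\cS(C)$ for a $C$ that depends only on $M$.
\end{enumerate}
\end{lemma}
\pf Put $U:=e^{-\gamma Y}$. For (i), It\^o's formula, convexity and (\ref{f}) give
$$
dU_t\geq\gamma U_{t-}\Big(\big(f_t(Y_t,\zeta_t)+\tfrac\gamma2|\zeta_t|^2\big)dt+dK_t-\zeta_tdW_t\Big)\geq-c\,dt-\gamma U_{t-}\zeta_tdW_t,
$$
and a bounded local submartingale is a submartingale.\\[6pt]
For (ii), the classical Doob-Meyer theorem gives $U_t+ct=U_0+\int_0^t\psi\,dW+A_t$ with $A$ non-decreasing. Since $0<U\leq e^{\gamma M}$ and $\Delta A=\Delta U$, we have $A\in\cI(e^{\gamma M}+c)$. Then (\ref{sq}) bounds $\EE_t[\int_t^1|\psi_s|^2ds]=\EE_t[(\int_t^1\psi\,dW)^2]$ by a constant. Finally, $U$ stays in $[e^{-\gamma M},e^{\gamma M}]$, so It\^o's formula for $Y=-\gamma^{-1}\log U$ shows that $|\zeta_t|^2dt+|dS_t|$ is at most a constant times $(1+|\psi_t|^2)dt+dA_t$.\epf

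\noindent The next lemma says that the changes of measure we shall meet preserve smallness, in both directions.
\begin{lemma}\label{meas}
Let $A\in\cI(C)$ and let $\kappa$ be progressively measurable with $|\kappa_t|^2dt\leq dA_t$. Then $L:=\mathcal E(\int_0^\cdot\kappa\,dW)$ defines a probability $d\QQ:=L_1d\PP$ equivalent to $\PP$, and $\EE^\QQ[A_1]<+\infty$. For each $\varepsilon>0$, there is an $R_\varepsilon$, depending only on $\varepsilon$ and $C$, such that
\begin{equation}\label{two}
\EE^\QQ_t[\Phi]\leq\varepsilon+R_\varepsilon\EE_t[\Phi]\quad and\quad\EE_t[\Phi]\leq\varepsilon+R_\varepsilon\EE^\QQ_t[\Phi]
\end{equation}
for all $t$ and all random variables $\Phi$ with $0\leq\Phi\leq C+A_1-A_t$.
\end{lemma}
\pf Suppose first that $L$ is a martingale, so that $W^\QQ:=W-\int_0^\cdot\kappa_sds$ is a $\QQ$-Brownian motion. The process $u_t:=\EE_t[A_1]-A_t$ takes values in $[0,C]$, and $du=\psi\,dW-dA$ for some $\psi$. As $\frac12|\psi|^2-\psi\cdot\kappa\geq-\frac12|\kappa|^2$,
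$$
de^{-u_t}\geq e^{-u_{t-}}\Big(dA_t+\big(\tfrac12|\psi_t|^2-\psi_t\cdot\kappa_t\big)dt-\psi_tdW^\QQ_t\Big)\geq\tfrac12e^{-C}dA_t-e^{-u_{t-}}\psi_tdW^\QQ_t.
$$
After localization, this gives $\EE^\QQ_t[A_1-A_t]\leq2e^C$. Thus $A\in\cI(2e^C)$ under $\QQ$.\\[6pt]
In general, apply this to $\kappa\mathbf 1_{[0,\sigma_k]}$, where $\sigma_k:=\inf\{t:\int_0^t|\kappa_s|^2ds\geq k\}\wedge1$. We get $\EE[L_{\sigma_k}\log L_{\sigma_k}]=\frac12\EE[L_{\sigma_k}\int_0^{\sigma_k}|\kappa_s|^2ds]\leq e^C$. Hence $(L_{\sigma_k})_k$ is uniformly integrable, and $L$ is indeed a martingale.\\[6pt]
Now let $\rho:=L_1/L_t$, so that
$$
\log\rho=\int_t^1\kappa\,dW-\frac12\int_t^1|\kappa_s|^2ds=\int_t^1\kappa\,dW^\QQ+\frac12\int_t^1|\kappa_s|^2ds.
$$
By these formulas and (\ref{sq}), the conditional expectations of $|\log\rho|$ and $\Phi^2$ are bounded, under both measures, by a constant $C'$ that depends only on $C$. For $R>1$, the Cauchy-Schwarz and Markov inequalities show that the event $\{|\log\rho|>\log R\}$ contributes at most $C'(\log R)^{-1/2}$ to each of $\EE_t[\Phi]$ and $\EE^\QQ_t[\Phi]=\EE_t[\rho\Phi]$. Outside this event, $1/R\leq\rho\leq R$. Taking $R$ large gives (\ref{two}).\epf

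\begin{lemma}\label{lin}
Let $Y,Y'\in\cS(C)$, with associated processes $K,K'$. There exist a probability $\QQ$ equivalent to $\PP$ and a process $\Lambda=\exp(\int_0^\cdot\lambda_sds)$ with $|\lambda|\leq\mu$ such that, for all $s\leq t$,
\begin{equation}\label{id}
\Lambda_s(Y_s-Y'_s)=\EE^\QQ_s\bigg[\Lambda_t(Y_t-Y'_t)+\int_s^t\Lambda_r(dK_r-dK'_r)\bigg].
\end{equation}
Moreover, (\ref{two}) holds whenever $0\leq\Phi\leq2C+\int_t^1(|dK|+|dK'|)$, with an $R_\varepsilon$ that depends only on $\varepsilon$ and $C$.
\end{lemma}
\pf By (\ref{f}), taking difference quotients, we can write
$$
f(Y,\zeta)-f(Y',\zeta')=\lambda(Y-Y')+\kappa\cdot(\zeta-\zeta'),\quad|\lambda|\leq\mu,\quad|\kappa|\leq\theta(1+|\zeta|+|\zeta'|).
$$
Again by (\ref{f}), $A:=\int_0^\cdot(|\kappa_s|^2ds+|dK_s|+|dK'_s|)$ belongs to $\cI(C')$ for some $C'\geq2C$ that depends only on $C$. Let $\QQ$ be given by Lemma \ref{meas}. The process $\Lambda(Y-Y')+\int_0^\cdot\Lambda\,(dK-dK')$ has differential $\Lambda(\zeta-\zeta')dW^\QQ$, and it is dominated by $e^\mu(2C+A_1)\in L^1(\QQ)$. So it is a $\QQ$-martingale.\epf

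\noindent We now quote the one result on BSDEs that we need (Kobylanski \cite[Theorem 2.3]{KO}; see also \cite{M}): \textit{if $f$ is continuous in $(y,\zeta)$ and satisfies the first inequality in (\ref{f}), then each $\eta\in L^\infty(\cG_1)$ is the terminal value of a bounded solution.}
\begin{lemma}\label{bsde}
The solution $y(\eta)$ with terminal value $\eta\in L^\infty(\cG_1)$ is unique, and:
\begin{enumerate}[label={\rm(\roman*)}, leftmargin=*]
\item $|y(\eta)|\leq e^\mu(\alpha+\|\eta\|_\infty)$ and $|y(\eta)-y(\eta')|\leq e^\mu\|\eta-\eta'\|_\infty$.
\item Let $f^n$ satisfy (\ref{f}) and converge to $f$ pointwise in $(y,\zeta)$, $dt\times\PP$-a.e.. Let $\eta^n$ be uniformly bounded and converge to $\eta$ in probability. Then the corresponding solutions satisfy $y^n_t\to y_t$ in $L^1$ for each $t$.
\end{enumerate}
\end{lemma}
\pf By Lemma \ref{expo}, each solution lies in some $\cS(C)$. Apply (\ref{id}) to $y(\eta)$ and the zero process, for which $K'=-\int_0^\cdot f_s(0,0)ds$, and then to two solutions. This gives (i) and uniqueness.\\[6pt]
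In (ii), $y$ and all the $y^n$ now lie in the same $\cS(C)$. Relative to the generator $f^n$, the process associated with $y$ is $K'=\int_0^\cdot(f_s-f^n_s)(y_s,\zeta_s)ds$. With $\Phi_n:=|\eta^n-\eta|+\int_t^1|f_s-f^n_s|(y_s,\zeta_s)ds$, Lemma \ref{lin} yields $|y^n_t-y_t|\leq e^\mu(\varepsilon+R_\varepsilon\EE_t[\Phi_n])$. By dominated convergence, $\EE[\Phi_n]\to0$, and $\varepsilon$ is arbitrary.\epf

\subsection{Representation theorem}
Under each $\PP\in\PH$, the results above apply with
$$W=W^\PP,\quad f_t(y,\zeta)=\hat F_t(y,\hat a_t^{-1/2}\zeta),\quad\zeta=\hat a^{1/2}Z,$$
and then the process $K$ in (\ref{K}) is $K^\PP$. We denote by $y^\PP(t,\eta)$ the solution on $[0,t]$ with terminal value $\eta$, and set $y^\PP:=y^\PP(1,\xi)$. At a fixed time $s$, we always take an $\cF_s$-measurable version of a solution. We shall often use that a relation between $\cF^+_t$-measurable variables which holds $\PP'$-a.s. for some $\PP'\in\PH(t^+,\PP)$ also holds $\PP$-a.s., and likewise for $\cF_t$ and $\PH(t,\PP)$.

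\begin{theorem}\label{rep}
Let (A1)-(A5) hold and let $\xi\in L^\infty_H$. Suppose that $(Y,Z)\in\mathbb D^\infty_H\times\mathbb H^2_H$ satisfies {\rm(i)} and {\rm(ii)} of Definition \ref{sol}. Then the minimum condition holds if and only if, for each $\PP\in\PH$ and $t\in[0,1]$,
\begin{equation}\label{repr}
Y_t=\sideset{}{^\PP}\esssup_{\PP'\in\PH(t^+,\PP)}y^{\PP'}_t,\ \PP-a.s..
\end{equation}
In particular, the 2BSDE (\ref{key}) has at most one solution.
\end{theorem}
\pf Let $\PP'\in\PH(t^+,\PP)$ and $\Phi:=K^{\PP'}_1-K^{\PP'}_t$. By Lemmas \ref{expo} and \ref{bsde}, $Y$ and $y^{\PP'}$ belong to $\cS(C)$ under $\PP'$, with $C$ independent of $\PP'$. By (\ref{id}), $Y_t-y^{\PP'}_t$ lies between $e^{-\mu}\EE^\QQ_t[\Phi]$ and $e^\mu\EE^\QQ_t[\Phi]$. Hence (\ref{two}) gives
$$
0\leq Y_t-y^{\PP'}_t\leq e^\mu\big(\varepsilon+R_\varepsilon\EE^{\PP'}_t[\Phi]\big)\quad{\rm and}\quad0\leq\EE^{\PP'}_t[\Phi]\leq\varepsilon+e^\mu R_\varepsilon\big(Y_t-y^{\PP'}_t\big).
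$$
These inequalities hold $\PP$-a.s., and $R_\varepsilon$ does not depend on $\PP'$. So the essential infimum over $\PP'$ of $Y_t-y^{\PP'}_t$ vanishes if and only if that of $\EE^{\PP'}_t[K^{\PP'}_1-K^{\PP'}_t]$ does. Since $\PP'=\PP$ on $\cF^+_t$, we have $K^{\PP'}_t=K^\PP_t$, and the equivalence follows. Finally, (\ref{repr}) determines the c\`adl\`ag process $Y$ under each $\PP$, and the martingale part of $Y$ determines $Z$.\epf

\section{Existence of solutions to 2BSDEs}
\noindent By Theorem \ref{rep}, it suffices to construct a process that satisfies (\ref{repr}) and is a supersolution under each $\PP\in\PH$, with an integrand $Z$ that does not depend on $\PP$. We assume (A1)-(A5) throughout.

\subsection{A criterion for supersolutions}
We return for a moment to the setting of Subsection \ref{single}, and write $y(t,\eta)$ for the solution on $[0,t]$ with terminal value $\eta$.
\begin{proposition}\label{sign}
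If $Y\in\cS(C)$ and $Y_s\geq y_s(t,Y_t)$ a.s. for all $0\leq s<t\leq1$, then $Y$ is a supersolution.
\end{proposition}
\pf Let $K=K^+-K^-$ be the Jordan decomposition. The process $K$ is predictable, like every adapted c\`adl\`ag process in a Brownian filtration. So there is a predictable set $\Gamma$ that carries $dK^-$ and is null for $dK^+$ (cf. \cite[Propositions I.3.3 and I.3.13]{JS}). The sets
\begin{equation}\label{elem}
\bigcup_{i=1}^mE_i\times(t_{i-1},t_i],\quad0=t_0<\dots<t_m=1,\ E_i\in\cG_{t_{i-1}},
\end{equation}
form an algebra that generates the predictable $\sigma$-field on the time interval $(0,1]$. We can therefore approximate $\Gamma$ by such sets $\Gamma_n$ for the finite measure $d\PP\,|dK|$. Then $\Phi^\pm_n:=\int_0^1\mathbf 1_{\Gamma_n}dK^\pm$ satisfy
$$
\EE[\Phi^+_n]\to0\quad{\rm and}\quad\EE[\Phi^-_n]\to\EE[K^-_1].
$$
Fix $n$ and write $\Gamma_n$ in the form (\ref{elem}). Define $Y':=y(t_i,Y_{t_i})$ on $[t_{i-1},t_i)$ and $Y'_1:=Y_1$. Its associated process $K'$ moves only at $t_1,\dots,t_m$, where $\Delta K'_{t_i}=Y_{t_i}-Y'_{t_i}\geq0$. So $Y'$ is a supersolution bounded by $e^\mu(\alpha+C)$. By Lemma \ref{expo}, Lemma \ref{lin} applies to $Y$ and $Y'$ with constants independent of $n$. In (\ref{id}) on $(t_{i-1},t_i]$, the terminal term cancels the jump of $K'$, which leaves
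$$
\EE^\QQ_{t_{i-1}}\bigg[\int_{t_{i-1}}^{t_i}\Lambda\,dK\bigg]=\Lambda_{t_{i-1}}(Y_{t_{i-1}}-Y'_{t_{i-1}})\geq0.
$$
Multiplying by $\mathbf 1_{E_i}$, summing and taking expectations, we obtain $\EE^\QQ[\Phi^-_n]\leq e^{2\mu}\EE^\QQ[\Phi^+_n]$. By both halves of (\ref{two}), for all $\varepsilon,\varepsilon'>0$,
$$
\EE[\Phi^-_n]\leq\varepsilon+e^{2\mu}R_\varepsilon\big(\varepsilon'+R_{\varepsilon'}\EE[\Phi^+_n]\big).
$$
Let $n\to+\infty$, then $\varepsilon'\to0$, and then $\varepsilon\to0$. This gives $K^-=0$.\epf

\subsection{The value function}
For $t\in[0,1)$, let $\cU_t$ be the set of $\mathbb S^{>0}_d$-valued processes $(\nu_s)_{t\leq s\leq1}$ on $\Omega$, progressively measurable for the raw filtration of $(B_s-B_t)_{s\geq t}$, such that $\nu$ and $\nu^{-1}$ are bounded and $\nu_s\in D_{F_s}$, $ds\times\PP_0$-a.e.. For $x\in\Omega$ and $\nu\in\cU_t$, we set, under $\PP_0$,
$$
X^{t,x,\nu}_s:=x_{s\wedge t}+\int_t^{s\vee t}\nu_r^{1/2}dB_r,\ 0\leq s\leq1.
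$$
For $\nu\in\cU_0$, we write $X^\nu:=X^{0,0,\nu}$ and denote its law by $\PP^\nu$. We recall the strong formulation of $\PH$ (cf. \cite[Lemma 8.1]{STZ3}):
\begin{equation}\label{strong}
\PH=\{\PP^\nu:\nu\in\cU_0\},\qquad\hat a(X^\nu)=\nu,\qquad W^{\PP^\nu}(X^\nu)=B.
\end{equation}
Indeed, the last two identities follow from $d\langle X^\nu\rangle_s=\nu_sds$. They show that $X^\nu$ and $B$ generate the same $\PP_0$-augmented filtration, so that $\PP^\nu\in\PH$. Conversely, under $\PP\in\PH$, the process $\hat a$ is progressively measurable for the augmented filtration of $W^\PP$. Thus $\hat a=\nu(W^\PP)$, $ds\times\PP$-a.e., for some $\nu\in\cU_0$, and $\PP=\PP^\nu$.\\[6pt]
Suppose for now that $\xi$ is bounded and continuous. Consider, under $\PP_0$, the BSDE on $[t,1]$ driven by $B-B_t$ whose terminal value and generator are
\begin{equation}\label{data}
\xi(X^{t,x,\nu})\quad{\rm and}\quad f_s(y,\zeta)=F_s(X^{t,x,\nu},y,\nu_s^{-1/2}\zeta,\nu_s).
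\end{equation}
The value of its solution at time $t$ is a constant, which we call $J_t(x,\nu)$. It depends on $x$ only through $x_{\cdot\wedge t}$. By (A2) and Lemma \ref{bsde}, $J_t$ is bounded, and it is continuous in $x$ for each $\nu$.\\[6pt]
For $w,w'\in\Omega$, let $(w\otimes_tw')_s:=w_{s\wedge t}+w'_{s\vee t}-w'_t$. The \textit{section} at $w$ of a process $G$ is $G^{t,w}(w'):=G(w\otimes_tw')$.

\begin{lemma}\label{freeze}
Let $\xi$ be bounded and continuous, $t\in[0,1)$ and $\nu\in\cU_0$. For $\PP_0$-a.e. $w$, the section $\nu^{t,w}$, restricted to $[t,1]$, belongs to $\cU_t$, and
$$
y^{\PP^\nu}_t(X^\nu(w))=J_t(X^\nu(w),\nu^{t,w}).
$$
\end{lemma}
\pf The map $(w,w')\mapsto w\otimes_tw'$ sends $\PP_0\otimes\PP_0$ to $\PP_0$. By Fubini's theorem, a property that holds almost everywhere therefore passes to almost every section. This proves the first claim. Moreover, if $G$ is $\cF$-progressively measurable and $\EE^{\PP_0}[\int_0^1|G_s|^2ds]<+\infty$, then for a.e. $w$,
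\begin{equation}\label{sec}
\bigg(\int_t^\cdot G\,dB\bigg)^{t,w}=\int_t^\cdot G^{t,w}dB\ \ {\rm on}\ [t,1],\ \PP_0-a.s..
\end{equation}
This is clear for elementary $G$. In general, take elementary approximations whose squared $L^2$-errors are summable. By Doob's inequality and Fubini's theorem, the squared errors of the integrands and of the integrals remain summable on almost every section, and (\ref{sec}) follows.\\[6pt]
By (\ref{strong}), $y:=y^{\PP^\nu}(X^\nu)$ is the bounded solution for the data (\ref{data}) with $(t,x)=(0,0)$. Let $\zeta$ be its integrand, and take $\cF$-progressively measurable versions of all processes. For a.e. $w$, (\ref{sec}) with $G=\nu^{1/2}$ gives $(X^\nu)^{t,w}=X^{t,X^\nu(w),\nu^{t,w}}$. Then (\ref{sec}) with $G=\zeta$ shows that $y^{t,w}$ is a bounded solution on $[t,1]$ of the BSDE that defines $J_t(X^\nu(w),\nu^{t,w})$. Its value at time $t$ is $y_t(w)$, and we conclude by uniqueness.\epf

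\begin{proposition}\label{value}
Let $\xi\in\mathcal L^\infty_H$. For each $t\in[0,1]$, there is an $\cF_t$-measurable $V_t$ such that, for all $\PP\in\PH$,
\begin{equation}\label{V}
V_t\geq y^\PP_t,\ \PP-a.s.,\quad and\quad\inf_{\PP'\in\PH(t,\PP)}\EE^\PP[V_t-y^{\PP'}_t]=0.
\end{equation}
\end{proposition}
\pf We take $V_1:=\xi$ and fix $t<1$. Suppose first that $\xi$ is bounded and continuous, and define
$$
V_t(x):=\sup_{\nu\in\cU_t}J_t(x,\nu),\ x\in\Omega.
$$
For each rational $q$, the set $\{V_t>q\}$ is the union of the open sets $\{J_t(\cdot,\nu)>q\}$. Since $\Omega$ is a separable metric space, countably many of them suffice. Hence $V_t=\sup_kJ_t(\cdot,\nu^k)$ for some sequence $(\nu^k)$ in $\cU_t$. In particular, $V_t$ is $\cF_t$-measurable. The inequality in (\ref{V}) follows from Lemma \ref{freeze}.\\[6pt]
Let $\PP=\PP^\nu$ and $n\geq1$. Choose an $\cF_t$-measurable partition $E_1,\dots,E_n$ of $\Omega$ such that, $\PP_0$-a.s. on $E_k$, the index $k$ maximizes $J_t(X^\nu,\nu^j)$ over $j\leq n$. Define $\nu'\in\cU_0$ by $\nu':=\nu$ on $[0,t)$ and $\nu':=\sum_{k\leq n}\mathbf 1_{E_k}\nu^k$ on $[t,1]$. Then $X^{\nu'}=X^\nu$ on $[0,t]$, so $\PP_n:=\PP^{\nu'}\in\PH(t,\PP)$. Lemma \ref{freeze} gives
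$$
y^{\PP_n}_t=\max_{k\leq n}J_t(\cdot,\nu^k),\ \PP-a.s..
$$
The right-hand side increases to $V_t$, which proves (\ref{V}).\\[6pt]
For $\xi\in\mathcal L^\infty_H$, take bounded continuous $\xi^j$ with $\varepsilon_j:=e^\mu\|\xi^j-\xi\|_{L^\infty_H}\to0$, and let $V^j_t$ correspond to $\xi^j$. By (\ref{V}), $V^j_t$ is the $\PP$-essential supremum of $y^{\PP'}_t(1,\xi^j)$ over $\PP'\in\PH(t,\PP)$. By Lemma \ref{bsde}, $|y^{\PP'}_t(1,\xi^j)-y^{\PP'}_t|\leq\varepsilon_j$ for every $\PP'$. Hence $|V^i_t-V^j_t|\leq\varepsilon_i+\varepsilon_j$, q.s.. So $V_t:=\limsup_jV^j_t$ satisfies $|V_t-V^j_t|\leq\varepsilon_j$, q.s., and (\ref{V}) passes to the limit.\epf

\subsection{Existence result}
We can now prove the theorem of Lin \cite{L}.
\begin{theorem}\label{main}
Let (A1)-(A5) hold. For every $\xi\in\mathcal L^\infty_H$, there is exactly one pair $(Y,Z)\in\mathbb D^\infty_H\times\mathbb H^2_H$ that solves the 2BSDE (\ref{key}).
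\end{theorem}
\pf Uniqueness is part of Theorem \ref{rep}. Let $M:=e^\mu(\alpha+\|\xi\|_{L^\infty_H})$, and let $c$ be as in Lemma \ref{expo}. Every $y^\PP$ is bounded by $M$, so $|V_t|\leq M$, q.s., by (\ref{V}). After truncation, we may assume this bound everywhere. Define
$$
Y_t:=\limsup_{n\to+\infty}V_{(\lfloor2^nt\rfloor+1)2^{-n}},\ 0\leq t<1,\quad{\rm and}\quad Y_1:=\xi.
$$
This process is $\cF^+$-progressively measurable and does not depend on any measure. We fix $\PP\in\PH$.\\[6pt]
\textbf{Step 1:} We show that $Y\in\cS(C)$ under $\PP$, with $C$ independent of $\PP$. Let $s<t$ and $\PP'\in\PH(t,\PP)$. Since $\PP'=\PP$ on $\cF_t$, Lemma \ref{expo} (i) under $\PP'$ gives
\begin{equation}\label{sub}
e^{-\gamma y^{\PP'}_s}\leq\EE^\PP_s\big[e^{-\gamma y^{\PP'}_t}\big]+c(t-s),\ \PP-a.s..
\end{equation}
By (\ref{V}), the left-hand side is at least $e^{-\gamma V_s}$, and $y^{\PP'}_t$ can be taken arbitrarily close to $V_t$ in $L^1(\PP)$. Therefore $e^{-\gamma V_t}+ct$ is a bounded $\PP$-submartingale. By Doob's regularization theorem (cf. \cite[Section II.2]{RY}), $\PP$-a.s., $Y$ is c\`adl\`ag and $Y_t=\lim V_r$ as $r\downarrow t$ along the rationals, for all $t<1$. Moreover, $e^{-\gamma Y_t}+ct$ is a $\PP$-submartingale. Lemma \ref{expo} (ii) gives the claim.\\[6pt]
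\textbf{Step 2:} We show that, for each $t$,
\begin{equation}\label{Y}
Y_t\geq y^\PP_t,\ \PP-a.s.,\quad{\rm and}\quad\inf_{\PP'\in\PH(t^+,\PP)}\EE^\PP[Y_t-y^{\PP'}_t]=0.
\end{equation}
We may assume $t<1$. The inequality follows from (\ref{V}) and the continuity of $y^\PP$. As $\PP$ is arbitrary, it also gives $Y_t\geq y^{\PP'}_t$, $\PP$-a.s., for $\PP'\in\PH(t^+,\PP)$. For rational $r\in(t,1]$, we have $\PH(r,\PP)\subset\PH(t^+,\PP)$. So (\ref{sub}) between $t$ and $r$, together with (\ref{V}) at time $r$, yields
$$
\inf_{\PP'\in\PH(t^+,\PP)}\EE^\PP\big[e^{-\gamma y^{\PP'}_t}\big]\leq\EE^\PP\big[e^{-\gamma V_r}\big]+c(r-t)\longrightarrow\EE^\PP\big[e^{-\gamma Y_t}\big],\ {\rm as}\ r\downarrow t.
$$
Since $e^{-\gamma y^{\PP'}_t}-e^{-\gamma Y_t}\geq\gamma e^{-\gamma M}(Y_t-y^{\PP'}_t)\geq0$, we obtain (\ref{Y}). In particular, $Y$ satisfies (\ref{repr}).\\[6pt]
\textbf{Step 3:} We show that $Y$ is a supersolution under $\PP$. Let $s<t$. By (\ref{Y}), there are $\PP_n\in\PH(t^+,\PP)$ with $y^{\PP_n}_t\to Y_t$ in $L^1(\PP)$. The BSDEs on $[0,t]$ under $\PP_n$ and under $\PP$ are the same, so
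$$
y^\PP_s(t,y^{\PP_n}_t)=y^{\PP_n}_s\leq Y_s,\ \PP-a.s..
$$
Lemma \ref{bsde} (ii) gives $y^\PP_s(t,Y_t)\leq Y_s$, and Proposition \ref{sign} applies. Thus
\begin{equation}\label{dec}
dY_t=-\hat F_t(Y_t,Z^\PP_t)dt+Z^\PP_tdB_t-dK^\PP_t,\ \PP-a.s.,
\end{equation}
where $K^\PP$ is non-decreasing and, by Step 1, $\EE^\PP[\int_0^1|\hat a_t^{1/2}Z^\PP_t|^2dt]\leq C$.\\[6pt]
\textbf{Step 4:} We show that $Z^\PP$ can be chosen independently of $\PP$. For $n\geq1$, let $t_k:=k2^{-n}$, and put $\underline s:=t_k$ for $s\in(t_k,t_{k+1}]$. Integration by parts gives, $\PP$-a.s.,
\begin{align*}
\Pi^n_t&:=\sum_{k<2^n}(Y_{t\wedge t_{k+1}}-Y_{t\wedge t_k})(B_{t\wedge t_{k+1}}-B_{t\wedge t_k})\\
&\phantom{:}=\int_0^t\hat a_sZ^\PP_sds+\int_0^t(Y_{s-}-Y_{\underline s})dB_s+\int_0^t(B_s-B_{\underline s})dY_s.
\end{align*}
With $\zeta$ and $S$ as in Subsection \ref{single}, the variable $\Theta:=(\int_0^1|\zeta_s|^2ds)^{1/2}+\int_0^1|dS_s|$ is in $L^2(\PP)$, by Step 1 and (\ref{sq}). Summing over the intervals $(t_k,t_{k+1}]$ and using $\hat a\leq\overline a^\PP$, we get
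$$
\EE^\PP\bigg[\int_0^1|Y_s-Y_{\underline s}|^2ds\bigg]\leq2^{1-n}\EE^\PP[\Theta^2]\quad{\rm and}\quad\EE^\PP\Big[\sup_s|B_s-B_{\underline s}|^4\Big]\leq C_\PP2^{-n}.
$$
By the BDG and Cauchy-Schwarz inequalities, the suprema over $t$ of the last two integrals in $\Pi^n_t$ have expectations of order at most $2^{-n/4}$, which is summable. Hence $\Pi^n\to\int_0^\cdot\hat a_sZ^\PP_sds$ uniformly, $\PP$-a.s.. Define
$$
\Pi_t:=\lim_{n\to+\infty}\Pi^n_t\quad{\rm and}\quad Z_t:=\hat a_t^{-1}\lim_{m\to+\infty}m\big(\Pi_t-\Pi_{(t-1/m)^+}\big),
$$
each being set to $0$ where it is not defined. Then $Z$ is $\cF^+$-progressively measurable and does not depend on $\PP$. By Lebesgue's differentiation theorem, $Z=Z^\PP$, $dt\times\PP$-a.e..\\[6pt]
Thus $(Y,Z)\in\mathbb D^\infty_H\times\mathbb H^2_H$ and $Y_1=\xi$, and (\ref{dec}) gives (ii) of Definition \ref{sol}. The minimum condition follows from Step 2 and Theorem \ref{rep}.\epf

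\section{Some remarks on the assumptions}
\begin{remark}
Regularity in $\omega$ entered only through the continuity of $J_t(\cdot,\nu)$. Theorem \ref{main} therefore remains true if $F$ is merely continuous in $\omega$ for each fixed $(t,y,z,a)$, and if $\xi$ lies in the closure in $L^\infty_H$ of the bounded continuous functions.
\end{remark}
\begin{remark}
We never used that $F$ is a convex conjugate. In particular, $D_{F_t}$ may be replaced throughout by $\{a\in D_{F_t}:\underline a\leq a\leq\overline a\}$ for fixed $\underline a,\overline a\in\mathbb S^{>0}_d$, and (A3)-(A5) are then needed only on this set. This covers the 2BSDEs that arise in the robust utility maximization problems of Lin \cite[Section 5]{L}.
\end{remark}

\end{document}
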